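\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bo}{\hfill$\Box$\medskip}
\newcommand{\sect}[1]{\bigskip\noindent{\large\bf #1}\par\nobreak\smallskip\noindent\ignorespaces}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nobreak\noindent\ignorespaces}

\begin{document}
\begin{center}
{\Large\bf A mean value theorem for scattering matrices\\ and the poles of Eisenstein series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the zeros of the scattering determinant of a non-compact hyperbolic $d$-manifold of finite volume. Selberg ($d=2$) and Kelmer ($d\ge3$) showed that there are $O(T)$ zeros up to height $T$ in $\operatorname{Re}s>\alpha$ whenever $\alpha>d-\frac54$. We prove the same for
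\[
\alpha>d-\frac32+\frac1{\max\{2d,\ d^2-3d+4\}},
\]
which is an improvement for every $d\ge3$. It follows from a mean value theorem for the Dirichlet series in the scattering matrix, valid in the same half-plane. No arithmetic assumption is made. Examples show that the abscissa in the mean value theorem cannot be lowered beyond $d-\frac32$.
\end{abstract}

\sect{1. Introduction}
On a hyperbolic manifold with cusps, the poles of the Eisenstein series enter the trace formula and Weyl's law alongside the eigenvalues of the Laplacian. For congruence groups they come from zeros of $L$-functions. For a general lattice no such description is available. What remains is that the entries of the scattering matrix are, up to a gamma factor, general Dirichlet series with positive coefficients. Selberg \cite{Selberg} used this to show that on every hyperbolic surface few poles lie to the left of the line $\operatorname{Re}s=\frac14$, where the Riemann hypothesis places those of the modular surface. Kelmer \cite{Kelmer} extended the result to all dimensions in his work on length spectra. We are concerned with the position of the corresponding line in dimension three and higher.

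Let $d=n+1\ge2$, give $\R^{n+2}$ a bilinear form $\ip{\cdot}{\cdot}$ of signature $(n+1,1)$, and let $\HH$ be one sheet of the hyperboloid $\ip xx=-1$. Let $\Gamma$ be a non-cocompact lattice of orientation-preserving isometries of $\HH$. Represent its cusps by forward null vectors $w_1,\dots,w_h$, and put $\V_i=\Gamma w_i$. The Eisenstein series
\[
E_i(x,s)=\sum_{v\in\V_i}|\ip vx|^{-s},\qquad s=\sigma+it,
\]
converges for $\sigma>n$. Its constant term along the horosphere $|\ip{w_j}x|=1/y$ is $\delta_{ij}y^s+\phi_{ij}(s)y^{n-s}$, where
\[
\phi_{ij}(s)=2^s\pi^{n/2}\frac{\Gamma(s-\frac n2)}{\Gamma(s)}D_{ij}(s),\qquad D_{ij}(s)=\sum_\lambda\frac{a_{ij}(\lambda)}{\lambda^s}.
\]
Here $\lambda$ runs through an increasing unbounded sequence of positive reals, and $a_{ij}(\lambda)>0$. The \emph{scattering determinant} is $\varphi=\det(\phi_{ij})$.

We use the following standard facts (see \cite{Kelmer} and the references there). The $\phi_{ij}$ are meromorphic in the plane and $\varphi(s)\varphi(n-s)=1$. In $\sigma\ge\frac n2$ they have finitely many poles, all in $(\frac n2,n]$, including a simple pole at $n$. They are bounded for $\frac n2\le\sigma\le n+1$, $|t|\ge1$. In particular
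\[
D_{ij}(s)\ll|t|^{n/2}\qquad(\sigma\ge\tfrac n2,\ |t|\ge1).\tag{1.1}
\]
For $\alpha\ge\frac n2$, let $N(\alpha,T)$ count the zeros $\beta+i\gamma$ of $\varphi$ with $\beta>\alpha$ and $|\gamma|\le T$. Equivalently, it counts the poles of $\varphi$ up to height $T$ in $\sigma<n-\alpha$.

\head{Theorem 1.1}
{\em Let $\Gamma$ be as above, and put
\[
\alpha_d=d-\frac32+\frac1{\max\{2d,\ d^2-3d+4\}}.
\]
\begin{enumerate}
\item[(a)] For $\sigma>\alpha_d$ and all $i,j$,
\[
\lim_{T\to\infty}\frac1T\int_1^T|D_{ij}(\sigma+it)|^2\,dt=\sum_\lambda\frac{a_{ij}(\lambda)^2}{\lambda^{2\sigma}}<\infty .
\]
\item[(b)] For $\alpha>\alpha_d$ we have $N(\alpha,T)\ll_{\Gamma,\alpha}T$.
\end{enumerate}}

\noindent{\bf Remark 1}\, (i) We have $\alpha_2=\frac34$, $\alpha_3=\frac53$, $\alpha_4=\frac{21}8$ and $\alpha_5=\frac{25}7$.

(ii) We do not determine the optimal abscissa for $d\ge3$. It is at least $d-\frac32$ in (a), and also in (b) when $d=3$ (see Section 3). We expect $d-\frac32$ to be the true value. The theorem falls short of it by $O(d^{-2})$.

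(iii) No lower bound for the gaps between the exponents $\lambda$ is used.

\medskip
The result that we improve is the following.

\head{Theorem [Selberg \cite{Selberg} for $d=2$, Kelmer \cite{Kelmer}]}
{\em The zeros of $\varphi$ satisfy
\[
\sum_{\beta>n/2,\ |\gamma|\le T}\Bigl(\beta-\frac n2\Bigr)=\frac{hn}{2\pi}T\log T+O(T),\tag{1.2}
\]
and $N(\alpha,T)\ll T$ for every $\alpha>d-\frac54$.}

\medskip
Here the distance to $d-\frac32$ is $\frac14$ in every dimension. As in these papers, and in the work of Broucke and Hilberdink \cite{BH}, we let the positivity of the coefficients take the place of a separation condition. General results on positive Dirichlet series give less than Theorem 1.1. For instance, if $D_{ij}$ has no pole in $(\frac n2,n)$, then (1.1) yields a remainder $O(X^{n-n/(n+2)})$ for the sum of its coefficients up to $X$, and \cite[Theorem 1.1]{BH} gives the mean value for $\sigma>d-\frac32+\frac1{d+1}$.

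Our gain comes from geometry. The numbers $\log\lambda$ are, up to a constant, distances between horoballs. After differencing, we have to count the horoballs that are almost equidistant from two given ones, that is, centred close to their bisecting hyperplane. A packing argument then gives the term $\frac1{2d}$. For $d\ge5$ we show in addition that the bisectors do not cluster in $\Gamma\backslash\HH$, even far from the horoballs that define them. The use of bisectors is familiar from the distinct distances problem (see \cite{LSZ}). The recursion behind the non-clustering is modelled on the contraction inequalities for Margulis functions \cite{EMM,LM}.

Section 2 contains three propositions and the deduction of Theorem 1.1 from them. Examples are given in Section 3, and Section 4 bounds the total number of poles from below. Two volume estimates are left to an appendix.

\medskip\noindent{\bf Notation}: We write $e(y)=e^{2\pi iy}$, and $f\asymp g$ for $f\ll g\ll f$. Implied constants may depend on $\Gamma$, on $\eps$, and on fixed weights and parameters.

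\sect{2. Proofs}
By Selberg's lemma, $\Gamma$ has a torsion-free subgroup of finite index. Each $\V_i$ is a finite union of orbits of this subgroup, so each $D_{ij}$ is a finite sum of the corresponding series for the subgroup. The upper bound (2.10) below, from which the theorem follows, is preserved by such sums. We may therefore suppose that $\Gamma$ is torsion-free while proving it.

Put $M=\Gamma\backslash\HH$, $\V=\bigcup\V_i$ and $\lambda(v,v')=-\ip v{v'}$. Rescaling the $w_i$ multiplies $\varphi$ and each $D_{ij}$ by a factor $c^s$. So we may assume that the horoballs $|\ip vx|<1$, $v\in\V$, are disjoint. This means that
\[
\lambda(v,v')\ge2\qquad(v,v'\in\V,\ v\ne v').\tag{2.1}
\]

For $x\in\HH$ let $|u|_x^2=\ip uu+2\ip ux^2$. This is the Euclidean norm in standard coordinates with $x=(1,\mathbf 0)$. In these coordinates, the \emph{direction at $x$} of $(u_0,\mathbf u)$ is $\mathbf u/|\mathbf u|\in S^n$. For $x,z\in\HH$ we have
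\[
|\ip u{u'}|\le|u|_x|u'|_x,\qquad |u|_x\le e^{\dist(x,z)}|u|_z,\qquad |z|_x\asymp e^{\dist(x,z)}.
\]
If $\ip uu=1$, then $|u|_x\ll1$ says that $x$ is within bounded distance of the hyperplane $u^\perp$.

If the directions of $v,v'\in\V$ make an angle $\vartheta$, then $\lambda(v,v')=\frac12|v|_x|v'|_x(1-\cos\vartheta)$. Thus (2.1) gives, uniformly in $x$,
\[
\text{the directions of the $v\in\V$ with $|v|_x\le Y$ are $\gg1/Y$ apart.}\tag{2.2}
\]
For $Y\gg1$ there are therefore $O(Y^n)$ such vectors. Of these, $O((1+\delta Y)^n)$ have direction in a given cap of radius $\delta$, and $O(Y^{n-1}(1+\delta Y))$ have direction within $\delta$ of a given equator.

We measure height in the cusps by $y(x)=\max\{1,\max_{v\in\V}|v|_x^{-1}\}$. The usual description of the cusps gives
\[
\vol\{x\in M:y(x)\ge y\}\ll y^{-n},\qquad\#\{g\in\Gamma:\dist(x,gx)\le2\}\ll y(x)^n.\tag{2.3}
\]

Fix $i$ and $j$. To an ordered pair $p=(v,v')$ of distinct elements of $\V_i$ we attach
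\[
\ell_p=\sqrt{2\lambda(v,v')},\qquad m_p=\frac{v+v'}{\ell_p},\qquad u_p=\frac{v-v'}{\ell_p}.
\]
Then $\ip{u_p}{u_p}=1$, and the \emph{midpoint} $m_p\in\HH$ lies on the \emph{bisector} $u_p^\perp$. Reflection in the bisector exchanges $v$ and $v'$, and $|v|_{m_p}=|v'|_{m_p}=\ell_p/\sqrt2$. Pairs have trivial stabilizers in $\Gamma$. Let $\PP(L)$ be the set of pairs with $L\le\ell_p<2L$. By (2.2), a unit ball contains the midpoints of $O(L^{2n})$ of them. Hence, by (2.3),
\[
\#\bigl(\Gamma\backslash\PP(L)\bigr)\le\sum_{p\in\Gamma\backslash\PP(L)}y(m_p)^{n-1}\ll L^{2n}\int_My(x)^{n-1}dx\ll L^{2n}.\tag{2.4}
\]

Let $w=w_j$, with stabilizer $\Gamma_w$. Up to a positive constant factor, $D_{ij}(s)$ is the sum of $\lambda(v,w)^{-s}$ over $v\in\Gamma_w\backslash(\V_i\setminus\{w\})$. Fix a non-negative $W\in C_c^\infty(0,\infty)$, and for $X\ge1$ put
\[
S(\tau)=\sum_{v\in\Gamma_w\backslash\V_i}c_v,\qquad c_v=W\Bigl(\frac{\lambda(v,w)}X\Bigr)e\bigl(\tau\lambda(v,w)\bigr).
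\]

We begin with a van der Corput differencing. Choose coordinates $(a,\xi,b)\in\R\times\R^n\times\R$ in which the quadratic form is $|\xi|^2-2ab$ and $w=(0,0,1)$. Every other $v\in\V$ equals $\lambda(v,w)(1,\xi_v,\frac12|\xi_v|^2)$ for some $\xi_v\in\R^n$, and $\Gamma_w$ acts on $\R^n$ by isometries with compact quotient. Writing $\lambda=\lambda(v,w)$, $\lambda'=\lambda(v',w)$ and $p=(v,v')$, we have
\[
|\xi_v-\xi_{v'}|=\ell_p/\sqrt{\lambda\lambda'}.
\]
In particular $S(\tau)$ has $O(X^n)$ terms. Let $k_0\in C_c^\infty(\R^n)$ be real and radial with integral $1$, and write $k_0*k_0(\xi)=k(|\xi|)$. For $1\le Y\le X$ and $H=X/Y$, the Cauchy--Schwarz inequality and unfolding give
\[
|S(\tau)|^2=\Bigl|\int_{\Gamma_w\backslash\R^n}\sum_{v\in\V_i}c_vH^nk_0\bigl(H(\xi-\xi_v)\bigr)d\xi\Bigr|^2
\ll H^n\sum_{v\in\Gamma_w\backslash\V_i}\ \sum_{v'\in\V_i}c_v\overline{c_{v'}}\,k\bigl(H|\xi_v-\xi_{v'}|\bigr).
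\]
Let $\psi\ge0$ be a fixed integrable function and $\Psi(y)=\int\psi(\tau)e(\tau y)d\tau$. We integrate and separate the terms $v=v'$. For every $K>0$ this gives
\[
K\int\psi(K\tau)|S(\tau)|^2d\tau\ll\Bigl(\frac XY\Bigr)^n\Bigl(X^n+\sum_L|\Sigma_L|\Bigr),\tag{2.5}
\]
where $L$ runs over the powers of two with $1\le L\ll Y$, and
\[
\Sigma_L=\sum_{(p,w)\in\Gamma\backslash(\PP(L)\times\V_j)}F_p\Bigl(\frac\lambda X,\frac{\lambda'}X\Bigr)\Psi\Bigl(\frac{\lambda-\lambda'}K\Bigr),\qquad
F_p(a,b)=W(a)W(b)\,k\Bigl(\frac{\ell_p}{Y\sqrt{ab}}\Bigr).
\]
From now on $w$ varies over $\V_j$. The $F_p$ have a common compact support and uniformly bounded derivatives.

\head{Proposition 2.1}
{\em For all $X\ge1$ and $K>0$,}
\[
K\int_{|\tau|\le2/K}|S(\tau)|^2d\tau\ll X^{2n}\Bigl(\frac KX+X^{-\frac n{n+1}}\Bigr).
\]
{\em Proof.}\, In (2.5), let $\psi$ be a Fej\'er kernel that is positive on $[-2,2]$, so that $\Psi$ has compact support. Fix $p\in\PP(L)$. The vectors $w$ that contribute satisfy
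\[
|w|_{m_p}=\sqrt2\,\frac{\lambda+\lambda'}{\ell_p}\asymp\frac XL,\qquad|\ip{u_p}w|=\frac{|\lambda-\lambda'|}{\ell_p}\ll\frac KL.
\]
So their directions at $m_p$ lie within $O(K/X)$ of an equator. By (2.2) and (2.4),
\[
\Sigma_L\ll L^{2n}(X/L)^{n-1}(1+K/L)=X^{n-1}L^n(L+K).
\]
The right side of (2.5) is therefore $\ll X^{2n}(Y^{-n}+(Y+K)/X)$. Take $Y=X^{1/(n+1)}$.\bo

In this proof a bisector was allowed to pass through as many cusps as (2.2) permits. To do better on average, we need the bisectors to be spread out. For $C,R\ge1$ put
\[
\PP_x^C(R)=\{p\in\PP(L):\ |m_p|_x\le CR,\ |u_p|_x\le C\}.
\]
These are the pairs whose bisector passes near $x$ and whose midpoint is within $\log R+O(1)$ of $x$. Define
\[
Q_x^C(R,\delta)=\#\{p,p'\in\PP_x^C(R):\ |u_p-u_{p'}|_x\le\delta\},\qquad
\EE_C(R,\delta)=\frac1{(L^{2n}R^{n-1})^2}\int_MQ_x^C(R,\delta)\,dx.
\]

\head{Proposition 2.2}
{\em Let $n\ge3$, and fix $C\ge1$ and $\eps>0$. Uniformly for $L\ge1$, $1\le R\le X$ and $\delta\ge1/X$,}
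\[
\EE_C(R,\delta)\ll X^\eps\bigl(\delta^{n-1}+L^{-n}\bigr).
\]
{\em Proof.}\, Appendix (B) gives $\#\PP_x^C(R)\ll y(x)L^{2n}R^{n-1}$. As $n\ge3$, the function $y(x)^2$ is integrable on $M$ by (2.3). Hence
\[
\EE_C(R,\delta)\ll1\qquad\text{for all }R,\delta.\tag{2.6}
\]

Next let $R=1$. Both vectors of a pair in $\PP_x^C(1)$ have norm $\asymp L$ at $x$. Fix $p'$, and suppose that $p=(v,v')$ has $|u_p-u_{p'}|_x\le\delta$. Then $v'$ is within $O(\delta L)$ of the reflection of $v$ in $u_{p'}^\perp$. By (2.2) there are $O(L^n)$ choices of $v$, and then $O((1+\delta L)^n)$ choices of $v'$. Therefore
\[
\EE_C(1,\delta)\ll\delta^n+L^{-n}.\tag{2.7}
\]

The main step is the following recursion. There is $C'=C'(C)$ such that, for $1\le\rho\le\min\{R,1/\delta\}$,
\[
\EE_C(R,\delta)\ll\sum_{r\ge0}2^{-r(n-1)}\,\EE_{C'}(R/\rho,\,2^r\delta).\tag{2.8}
\]
To prove it, fix $x$. For $p\in\PP_x^C(R)$, let $z_p$ be the point of the geodesic segment $[x,m_p]$ at distance $\min\{\log\rho,\dist(x,m_p)\}$ from $x$. The distance to a hyperplane is a convex function, so $|u_p|_{z_p}\ll1$. Also $|m_p|_{z_p}\ll R/\rho$. We can thus choose $C'$ so that $p\in\PP_z^{C'}(R/\rho)$ whenever $\dist(z,z_p)\le3$.

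Partition $\R^{n+2}$ into cubes of diameter $\delta$ for the norm $|\cdot|_x$. Then
\[
Q_x^C(R,\delta)\ll\sum_{\text{cubes }B}\bigl(\#\{p\in\PP_x^C(R):u_p\in B\}\bigr)^2.
\]
If $u_p$ and $u_{p_0}$ lie in the same cube, then $|\ip{u_{p_0}}{z_p}|\ll1+\delta\rho\ll1$. So the points $z_p$ belonging to one cube lie within bounded distance of a single hyperplane, and within $\log\rho$ of $x$. By Appendix (A), they are covered by $O(\rho^{n-1})$ unit balls. The Cauchy--Schwarz inequality now gives
\begin{align*}
Q_x^C(R,\delta)&\ll\rho^{n-1}\,\#\{p,p'\in\PP_x^C(R):\ |u_p-u_{p'}|_x\le\delta,\ \dist(z_p,z_{p'})\le2\}\\
&\ll\rho^{n-1}\int_{\dist(x,z)\le\log\rho+1}\#\{p,p'\in\PP_z^{C'}(R/\rho):\ |u_p|_x\le C,\ |u_p-u_{p'}|_x\le\delta\}\,dz.
\end{align*}
The last integrand is invariant under the diagonal action of $\Gamma$ on $(x,z)$. Integrating over $x\in M$, $z\in\HH$ is therefore the same as integrating over $z\in M$, $x\in\HH$.

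Fix $z$ and $p,p'\in\PP_z^{C'}(R/\rho)$, and let $\delta_1=|u_p-u_{p'}|_z$. We claim that the admissible $x$ have volume
\[
\ll\rho^{n-1}\min\{1,\delta/\delta_1\}^{n-1}.
\]
For $\delta_1\le2\delta$ this is Appendix (A). Otherwise write $u_p-u_{p'}=(b_0,\mathbf b)$ in standard coordinates at $z$, and let $x$ be admissible, with direction $\omega$ at $z$. Then $\bigl||\mathbf b|^2-b_0^2\bigr|\le\delta^2$, so $|\mathbf b|\gg\delta_1$. The component of $\mathbf b$ orthogonal to $\omega$ is unchanged by the translation along the geodesic from $z$ to $x$, so its length is at most $\delta$. Thus $\omega$ is within $O(\delta/\delta_1)$ of $\pm\mathbf b/|\mathbf b|$, and the claim again follows from Appendix (A). Splitting dyadically according to $\delta_1$ gives (2.8). The two factors $\rho^{n-1}$ account exactly for the change of normalization from $R$ to $R/\rho$.

Finally, fix $\eta>0$. We show by induction on $q\ge0$ that for every $C$,
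\[
\EE_C(R,\delta)\ll_{C,q}X^{n\eta}(\log3X)^q\bigl(\delta^{n-1}+L^{-n}\bigr)\qquad(1\le R\le X^{q\eta},\ \delta\ge1/X).
\]
For $\delta\ge X^{-\eta}$ this follows from (2.6). Let $\delta<X^{-\eta}$. The case $q=0$ is (2.7). For $q\ge1$, apply (2.8) with $\rho=\min\{R,X^\eta\}$. Use the induction hypothesis on the $O(\log3X)$ terms with $2^r\delta\le1$, and (2.6) on the others. The proposition follows on taking $q=\lceil1/\eta\rceil$ with $\eta$ small.\bo

Put
\[
\theta=2(n-\alpha_d)=\begin{cases}\dfrac n{n+1}&\text{if }n\le3,\\[2ex] \dfrac{n(n-1)}{n(n-1)+2}&\text{if }n\ge4.\end{cases}
\]

\head{Proposition 2.3}
{\em For every $\eps>0$, uniformly for $0<K\ll X^{\theta/n}$,}
\[
K\int_{1/K\le|\tau|\le2/K}|S(\tau)|^2d\tau\ll X^{2n-\theta+\eps}.
\]
{\em Proof.}\, For $n\le3$ we have $\theta/n=1-\theta$, and Proposition 2.1 suffices. Let $n\ge4$ and let $X$ be large. Put
\[
Y=X^{\theta/n},\qquad\Lambda=X^{\theta/(n-1)},\qquad K_0=X^{1-\theta}.
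\]
Then $\Lambda^{n-1}=Y^n$, $\Lambda=K_0^{n/2}$ and $K_0\le X^{1/(n+1)}\le Y$.

Suppose first that $K_0\le K\ll Y$. Take a non-negative $\psi_0\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,4]$. We apply (2.5) with $\psi(\tau)=\int\psi_0(\tau/\tau')\psi_0(\tau')\,d\tau'/\tau'$. This function is positive on $[1,2]$, which is enough because $|S|$ is even. Moreover
\[
\Psi(y)=\iint\psi_0(\tau_1)\psi_0(\tau_2)\,e(\tau_1\tau_2y)\,d\tau_1d\tau_2
\]
is a Schwartz function. Given $L\ll Y$, put
\[
Z=\frac{\Lambda K}L,\qquad R=\frac X{\Lambda K}.
\]
Then $Z\gg1$, $1\le R\le X$ and $ZRL=X$.

We localize $\Sigma_L$ at a point between $v$ and $w$. Choose $C_1$ with $\operatorname{supp}W\subset(0,C_1)$. The set
\[
\{x\in\HH:\ |w|_x\le Z,\ |v|_x\le C_1X/Z\}\tag{2.9}
\]
is the intersection of two overlapping horoballs. Its volume is $V(\lambda/X)$, for a fixed smooth positive function $V$ on $(0,C_1)$. Indeed, in the upper half-space one finds $V(a)=c\int_{a/C_1}^1(z(1-z))^{n/2}z^{-n-1}dz$. Since $X\asymp\lambda\le|v|_x|w|_x$, we have $|w|_x\asymp Z$ and $|v|_x\asymp X/Z$ on (2.9).

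We claim that if $x$ lies in (2.9) and $|\lambda-\lambda'|\le\Lambda K$, then $p\in\PP_x^C(R)$ for a fixed $C$. We have
\[
|\ip{u_p}w|\le Z\ll|w|_x,\qquad\ip{u_p}v=\ell_p/2\le L\ll|v|_x.
\]
The null vectors $v/|v|_x$ and $w/|w|_x$ have inner product of size $\asymp1$, so the component of $u_p$ in their span has bounded norm. On the orthogonal complement of that span, the quadratic form is comparable with $|\cdot|_x^2$. As $\ip{u_p}{u_p}=1$, the other component is bounded too. Hence $|u_p|_x\ll1$, and $m_p=2v/\ell_p-u_p$ gives $|m_p|_x\ll R$. This proves the claim.

The sum $\Sigma_L$ has $O(X^{2n})$ terms, so those with $|\lambda-\lambda'|>\Lambda K$ have total absolute value $O(1)$. We multiply each term by the volume of (2.9) divided by $V(\lambda/X)$, and fold the integral over $x$ onto $M$. This gives $\Sigma_L=\int_M\Sigma(x)\,dx+O(1)$, with
\[
\Sigma(x)=\sum_{\substack{p\in\PP_x^C(R)\\|v|_x\le C_1X/Z}}\ \sum_{\substack{w\in\V_j\\cZ\le|w|_x\le Z}}G_p\Bigl(\frac wZ\Bigr)\Psi\Bigl(-\frac{\ell_p\ip{u_p}w}K\Bigr).
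\]
Here $c>0$ is fixed, and $G_p(\zeta)=F_p(a,b)/V(a)$ with $a=-Z\ip v\zeta/X$ and $b=-Z\ip{v'}\zeta/X$.

We work in standard coordinates at $x$. Since $|v|_x,|v'|_x\ll LR=X/Z$, the $G_p$ have uniformly bounded derivatives. On the unit ball we may therefore write $G_p(\zeta)=\int b_p(\chi)e(\chi\cdot\zeta)\,d\chi$, with $b_p(\chi)\ll(1+|\chi|)^{-n-3}$ uniformly in $p$ and $x$. So it suffices to bound $\Sigma(x)$ with $G_p(w/Z)$ replaced by $b_pb'_w$, for arbitrary $|b_p|,|b'_w|\le1$. That sum equals
\[
\iint e\bigl(-\Lambda\ip\xi\zeta\bigr)\,d\nu_1(\xi)\,d\nu_2(\zeta),
\]
where, with $[\xi]$ denoting a unit mass at $\xi$,
\[
\nu_1=\sum_pb_p\int\psi_0(\tau)\,[\tau\ell_pu_p/L]\,d\tau,\qquad\nu_2=\sum_wb'_w\int\psi_0(\tau)\,[\tau w/Z]\,d\tau .
\]

We use the double large sieve of Bombieri and Iwaniec \cite[Lemma 2.4]{BI}, in its form for measures: if $\nu_1,\nu_2$ are complex measures supported in a fixed ball of $\R^{n+2}$ and $\Lambda\ge1$, then
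\[
\Bigl|\iint e(\Lambda\,\xi\cdot\zeta)\,d\nu_1d\nu_2\Bigr|^2\ll\Lambda^{n+2}I(\nu_1)I(\nu_2),\qquad I(\nu)=(|\nu|\times|\nu|)\{|\xi-\xi'|\le1/\Lambda\}.
\]
The form $-\ip\xi\zeta$ differs from $\xi\cdot\zeta$ only by changes of sign in $\zeta$, so the inequality applies. Suppose that $\tau\ell_pu_p/L$ and $\tau'\ell_{p'}u_{p'}/L$ are within $1/\Lambda$. Evaluating the quadratic form on them gives $|\tau\ell_p-\tau'\ell_{p'}|\ll L/\Lambda$, and hence $|u_p-u_{p'}|_x\ll1/\Lambda$. Together with (2.2), this shows that
\[
I(\nu_1)\ll\Lambda^{-1}Q_x^C(R,C_2/\Lambda),\qquad I(\nu_2)\ll\Lambda^{-1}Z^n(1+Z/\Lambda)^n
\]
for a constant $C_2\ge1$. As $\Lambda/Z=L/K$, we obtain
\[
|\Sigma(x)|^2\ll Z^{2n}(1+L/K)^n\,Q_x^C(R,C_2/\Lambda).
\]
Now integrate over $M$, using the Cauchy--Schwarz inequality and Proposition 2.2. Since $\Lambda^{1-n}=Y^{-n}\ll L^{-n}$ and $K,L\ll Y$,
\[
\Sigma_L\ll X^\eps Z^n(1+L/K)^{n/2}L^{2n}R^{n-1}L^{-n/2}
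=X^{n-1+\eps}\Lambda K\,L^{n/2}(1+L/K)^{n/2}\ll X^{n-1+\eps}Y^n\Lambda K^{1-n/2}.
\]
Also $\Lambda K^{1-n/2}\le\Lambda K_0^{1-n/2}=X^{1-\theta}$. So the right side of (2.5) is $\ll X^{2n-\theta+2\eps}$, as required.

It remains to treat $K<K_0$. By Proposition 2.1 with $K=Y$, and the range just proved,
\[
\int_{|\tau|\le2/K_0}|S(\tau)|^2d\tau\ll X^{2n-1}+X^{2n-\theta+\eps}/K_0\ll X^{2n-1+\eps}.
\]
The coefficients of $S$ are non-negative, and so is the Fourier transform of $(1-|\tau|)_+$. Hence $\int(1-K_0|\tau-\tau_0|)_+|S(\tau)|^2d\tau$ is largest when $\tau_0=0$. The bound $X^{2n-1+\eps}$ therefore holds on every interval of length $1/K_0$. Summing over $O(K_0/K)$ such intervals completes the proof.\bo

\noindent{\em Proof of Theorem 1.1.}\, (a) Write $D=D_{ij}$ and $a=a_{ij}$, and fix $A>0$. We first show that, for $T\ge2$ and $1\le X\le T^A$,
\[
\frac1T\int_T^{2T}\Bigl|\sum_\lambda a(\lambda)W(\lambda/X)\lambda^{-it}\Bigr|^2dt\ll X^{2n-\theta+\eps}.\tag{2.10}
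\]
Put $K=X/T$. If $K\ge X^{\theta/n}$, we use Mellin inversion and move the contour to real part $\frac n2$. The Mellin transform of $W$ decays rapidly and the poles of $D$ are real, so the residues are negligible. By (1.1) the sum is $\ll(XT)^{n/2}\le X^{n-\theta/2}$.

If $K<X^{\theta/n}$, take $W_1\in C_c^\infty(0,\infty)$ equal to $1$ on $\operatorname{supp}W$, and let $f_t(y)=W_1(y/X)y^{-it}$. The sum in (2.10) is a constant multiple of $\int\widehat{f_t}(\tau)S(\tau)d\tau$. Let $S_0$ be the restriction of $S$ to a sufficiently wide range $|\tau|\asymp1/K$. Repeated integration by parts in $\widehat{f_t}$ shows that we may replace $S$ by $S_0$, with error $O(1)$. Plancherel's theorem, first for the Mellin transform and then for the Fourier transform, gives
\[
\int_\R\Bigl|\int f_t(y)\widehat{S_0}(y)\,dy\Bigr|^2dt\ll X\int|S_0(\tau)|^2d\tau.
\]
By Proposition 2.3 this is $\ll TX^{2n-\theta+\eps}$, which proves (2.10).

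From here on $\Gamma$ may have torsion. Fix $\sigma>\alpha_d$. Let $U$ be smooth and non-increasing, with $U=1$ on $[0,1]$ and $U=0$ on $[2,\infty)$, and put $D^X(s)=\sum a(\lambda)U(\lambda/X)\lambda^{-s}$. For $T\le t\le2T$ and $X\asymp T^A$, the same contour shift gives
\[
D(s)-D^X(s)\ll T^{n/2}X^{n/2-\sigma}+T^{-1}\ll T^{-1},
\]
provided $A$ is large enough. Apply (2.10) to $D^{2X}-D^X$, with $W(y)=(U(y/2)-U(y))y^{-\sigma}$, and sum over dyadic $X$. Since $n-\theta/2=\alpha_d$, we find for each $X_0\ge1$ that
\[
\limsup_{T\to\infty}\Bigl(\frac1T\int_T^{2T}|D(\sigma+it)-D^{X_0}(\sigma+it)|^2dt\Bigr)^{1/2}\ll X_0^{\alpha_d-\sigma+\eps},
\]
where $0<\eps<\sigma-\alpha_d$. The sum $D^{X_0}$ is finite, so its mean square over $[T,2T]$ tends to $\sum a(\lambda)^2U(\lambda/X_0)^2\lambda^{-2\sigma}$. By the triangle inequality, these limits are bounded in $X_0$. Letting $X_0\to\infty$ proves (a) for the averages over $[T,2T]$, and hence for those over $[1,T]$.

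(b) We follow the method of Bohr, Landau and Littlewood, as in \cite{Selberg,Kelmer}. In $\sigma>\frac n2$, the zeros of $\varphi$ are those of $\det(D_{ij})$. This is a non-zero general Dirichlet series with real coefficients, absolutely convergent for $\sigma>n$. Dividing by its first term gives a function $\Delta(s)$ which is $1+O(e^{-c\sigma})$ as $\sigma\to\infty$, and which has polynomial growth by (1.1). Let $\alpha_d<\alpha'<\alpha$. Littlewood's lemma and the standard bound for the argument \cite[\S\S9.4, 9.9]{Titchmarsh} give
\[
2\pi\sum_{\beta>\alpha',\ 1<\gamma\le T}(\beta-\alpha')=\int_1^T\log|\Delta(\alpha'+it)|\,dt+O(\log T).
\]
By Hadamard's inequality, $\log|\Delta|\le\frac h2\log\sum_{i,j}|D_{ij}|^2+O(1)$ on this line. Jensen's inequality and part (a) show that the integral is at most $O(T)$. Each zero with $\beta>\alpha$ contributes at least $\alpha-\alpha'$ to the left side. The zeros are symmetric about the real axis, and only finitely many have $\beta>\alpha$ and $|\gamma|\le1$. This proves (b).\bo

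\sect{3. Examples}
The following arithmetic lattices limit any further improvement.

\medskip\noindent{\bf The modular and Picard groups.}
For $\Gamma=\mathrm{PSL}_2(\Z)$ there is one cusp, and $D(s)=\zeta(2s-1)/\zeta(2s)$ up to a factor $bc^s$. By the functional equation, $\zeta$ has $\gg T\log T$ zeros up to height $T$ with real part at least $\frac12$. So (b) fails for $\alpha<\frac34=\alpha_2$.

For $\Gamma=\mathrm{PSL}_2(\Z[i])$ we have likewise $D(s)=\zeta_{\mathbb Q(i)}(s-1)/\zeta_{\mathbb Q(i)}(s)$; see \cite[Chapter 8]{EGM}. Hence $N(\alpha,T)\gg T\log T$ for $\alpha<\frac32$. The optimal abscissa in (b) for $d=3$ thus lies in $[\frac32,\frac53]$.

\medskip\noindent{\bf Integral orthogonal groups.}
In any dimension, let $\Gamma$ be the lattice of integral isometries of $x_1^2+\dots+x_d^2-x_0^2$, and choose the $w_i$ integral. All exponents $\lambda$ are then integers. As $D=D_{ij}$ has a pole at $n$, the Cauchy--Schwarz inequality gives, for small $\eta>0$,
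\[
\eta^{-2}\ll D(n+\eta)^2\le\zeta(1+2\eta)\sum_\lambda\frac{a(\lambda)^2}{\lambda^{2n-1}}.
\]
Letting $\eta\to0$ shows that the last series diverges. So (a) fails for every $\sigma\le d-\frac32$.

\sect{4. The total number of poles}
Formula (1.2) counts the zeros of $\varphi$ weighted by their distance from the line $\sigma=\frac n2$. Theorem 1.1 limits how much of this weight a typical zero can carry.

\head{Corollary 4.1}
{\em The number $N(\frac n2,T)$ of poles of $\varphi$ with $\sigma<\frac n2$ and $|t|\le T$ satisfies}
\[
\liminf_{T\to\infty}\frac{N(\frac n2,T)}{T\log T}\ge\frac{hn}{\pi(n-\theta)}.
\]
{\em Proof.}\, The real parts of the zeros are bounded above. So for $\alpha>\alpha_d$, Theorem 1.1(b) shows that the left side of (1.2) is at most $(\alpha-\frac n2)N(\frac n2,T)+O(T)$. Now let $\alpha$ decrease to $\alpha_d$, and note that $\alpha_d-\frac n2=\frac12(n-\theta)$.\bo

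For the Picard group the limit is $2/\pi$, which corresponds to $\theta=1$.

\sect{Appendix: (A) Neighbourhoods of a hyperplane}
Let $n\ge2$, $z\in\HH$, $\ip uu=1$ and $|u|_z\le C$. For $\rho\ge1$ put
\[
\NN_C(z,u,\rho)=\{x\in\HH:\ |x|_z\le C\rho,\ |u|_x\le C\}.
\]
{\em The points of this set whose direction at $z$ lies in a given cap of radius $\delta$ have volume $\ll_C(\rho\delta)^{n-1}$.}

Indeed, write $u=(u_0,\mathbf u)$ and $x=(\cosh r,\omega\sinh r)$ in standard coordinates at $z$. The condition $\ip ux\ll1$ confines $\omega$ to within $O(e^{-r})$ of the hypersphere $\mathbf u\cdot\omega=u_0$, whose radius is $\asymp1$. The admissible $\omega$ in the cap therefore have measure $\ll\delta^{n-1}e^{-r}$. Integrating against $\sinh^nr\,dr$ up to $\log\rho+O(1)$ gives the bound.

Taking $\delta\asymp1$ and a larger $C$, we also see that $\NN_C(z,u,\rho)$ is covered by $O(\rho^{n-1})$ unit balls.

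\sect{(B) The number of bisectors near a point}
We show that $\#\PP_x^C(R)\ll y(x)L^{2n}R^{n-1}$ for $n\ge2$. Fix a pair $p$, and write $m=m_p$ and $\NN_C=\NN_C(m,u_p,R)$. We first claim that, for $y>0$,
\[
\vol\{x'\in\NN_C:\ y(x')\ge y\}\ll\bigl(R\,y(m)/y\bigr)^{n-1}.\tag{B1}
\]
For $y\le1$ this follows from (A). For $y>1$, each such $x'$ has $|w|_{x'}\le1/y$ for some $w\in\V$.

Consider the $w$ with $|w|_m\asymp H$, where $H\gg1/y(m)$ is a power of two. Those that occur satisfy $|\ip{u_p}w|\le|u_p|_{x'}|w|_{x'}\ll1$, so by (2.2) there are $O(1+H^{n-1})$ of them. Let $r=\dist(m,x')$, and let $\vartheta$ be the angle between the directions of $x'$ and $w$ at $m$. Then
\[
|w|_{x'}=|w|_m(\cosh r-\sinh r\cos\vartheta)\asymp H(e^{-r}+e^r\vartheta^2).
\]
Hence $H\ll R/y$ and $\vartheta\ll(Hye^r)^{-1/2}$. Applying (A) on dyadic ranges of $e^r$, we find that each $w$ accounts for volume $\ll(R/Hy)^{(n-1)/2}$. The left side of (B1) is thus
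\[
\ll\sum_{1/y(m)\ll H\ll R/y}(1+H^{n-1})\Bigl(\frac R{Hy}\Bigr)^{\frac{n-1}2}.
\]
The sum is empty unless $Ry(m)/y\gg1$, and (B1) follows.

Now let $x\in\HH$. By (2.3), the unit balls centred at the points $gx$, $g\in\Gamma$, overlap with multiplicity $O(y(x)^n)$, and the height is $\asymp y(x)$ on each of them. So (B1), with a larger constant $C$, gives
\[
\#\{g\in\Gamma:\ gx\in\NN_C\}\ll y(x)^n\bigl(R\,y(m)/y(x)\bigr)^{n-1}=y(x)R^{n-1}y(m_p)^{n-1}.
\]
The left side is the number of pairs in the orbit $\Gamma p$ that belong to $\PP_x^C(R)$. Summing over $p\in\Gamma\backslash\PP(L)$ and using (2.4) gives the required bound.

\end{document}
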